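# Sharp confinement rates and uniform band asymptotics for the semiclassical derivative nonlinear Schrödinger equation with periodic initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lax spectrum of the derivative nonlinear Schrödinger equation with periodic data is analyzed rigorously in the semiclassical limit $\epsilon\downarrow0$. For every complex Lipschitz potential, the spectrum outside an explicit thin neighborhood of the real axis is shown to be exactly imaginary. The largest imaginary part of the squared spectral parameter is found asymptotically, including the constant. It scales like $\epsilon^3$ for positive potentials and like $\epsilon^{7/5}$ for potentials with a quadratic zero. A band count and exponential smallness of the bands are proved without any assumption on the shape of the potential. For single-lobe potentials, the positions and relative widths of the bands are obtained uniformly up to the top of the potential. They show that the number of bands that fail to become effective solitons grows like $\ln(1/\epsilon)$, with a coefficient independent of the potential.

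## 1. Introduction

The derivative nonlinear Schrödinger (DNLS) equation in semiclassical scaling,
$$iq_t+\epsilon q_{xx}+i(|q|^2q)_x=0,\tag{1.1}$$
describes weakly dispersive Alfvén waves [2]. Kaup and Newell [3] integrated it by means of the scattering problem
$$\epsilon\phi'=(-i\zeta^2\sigma_3+\zeta Q)\phi,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\tag{1.2}$$
where primes denote $x$-derivatives and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The spectrum of (1.2) is conserved by the flow, which Bahouri and Perelman recently proved to be global in $H^1$ on the circle [4]. On the line, DiFranco and Miller obtained semiclassical eigenvalue bounds for the equivalent modified NLS equation [5].

For periodic data, more is known about the Zakharov–Shabat problem. Fujiié and Wittsten proved quantization conditions for analytic potentials with simple turning points [6]. Biondini and Oregero counted effective solitons by formal WKB methods [7]. Confinement of the spectrum to the axes was proved by Biondini, Oregero and Tovbis [8] and extended to other Dirac operators by Oregero [9]. Applied to (1.2), the estimate of [9] gives confinement only where $|\mathrm{Re}\,\zeta^2|>\frac12\max|q|^2$.

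The closest work to ours is that of Wolski, Zhang, Biondini and Kovačič [1], who studied (1.2) with real, even, single-lobe potentials. They observed numerically that the spectrum approaches the axes, and they fitted power laws to the deviation. From a formal WKB expansion they derived the number and widths of the bands, and they concluded that all bands become effective solitons.

Here we prove the confinement, find its exact rates, and extend the band count to arbitrary Lipschitz potentials. We also prove uniform band asymptotics, which correct the formulas of [1] at both ends of the solitonic range.

Several of our tools are classical. The enclosure rests on quadratic forms, in the spirit of [5, 8, 9]. The rates use Berry's adiabatic iteration [10] and the parabolic level-glancing model of two-level systems [11]. For Hill's equation, the behavior of the bands near a maximum of the potential goes back to [12, 13, 14], and the correction for low-lying levels is due to Furry [15]. Those results do not apply directly here, because (1.2) is a non-self-adjoint pencil whose effective small parameter $\epsilon/|\zeta|$ degenerates at the origin.

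Section 2 fixes the setting. Sections 3 and 4 state the results on confinement and on the bands, and sections 5 and 6 give the proofs. Section 7 offers some final remarks.

## 2. Semiclassical Scattering Problem with Periodic Potentials

### 2.1 Potentials

Throughout, $q$ is Lipschitz, $2L$-periodic and independent of $\epsilon$. Integrals without limits are over one period. We write
$$q_-=\min|q|,\qquad q_+=\max|q|,\qquad P(x)=\int_{-L}^xq,\qquad Y=P(L).$$
The letters $c,C$ denote positive constants independent of $\epsilon$, and $f\asymp g$ means $cg\le f\le Cg$.

We call $q$ *single-lobe* if it is nonnegative and $C^3$, with exactly two critical points per period, both nondegenerate. Evenness is not required. This class contains the three examples of [1], namely $\frac12(1+\cos x)$, $e^{-\sin^2x}$, and $\mathrm{dn}(x|m)$ with $0<m<1$.

### 2.2 Floquet Discriminant and Equivalent Systems

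Let $M$ be the monodromy matrix of (1.2) and $\Delta=\frac12\mathrm{tr}\,M$. The function $\Delta(\zeta)$ is entire and even. For real $\zeta$ it takes values in $[-1,1]$, since then $M\in SU(2)$. The Lax spectrum $\Sigma=\Delta^{-1}([-1,1])$ is therefore symmetric about both axes. As in [1], its deviation from the axes is measured by
$$d(\epsilon)=\sup_{\zeta\in\Sigma}|\mathrm{Im}\,\zeta^2|.$$

For real $q$, the matrix in (1.2) is $i\zeta(q\sigma_2-\zeta\sigma_3)$. A constant unitary change of basis gives
$$\psi'=i(k_0\sigma_3+g_0\sigma_1)\psi,\qquad k_0=\zeta q/\epsilon,\quad g_0=\zeta^2/\epsilon.\tag{2.1}$$
For $\zeta=i\eta$, the combinations $y_{1,2}=\psi_2\pm i\psi_1$ satisfy
$$\epsilon y_1'=\eta(q+\eta)y_2,\qquad \epsilon y_2'=\eta(q-\eta)y_1.\tag{2.2}$$

## 3. Confinement of the Spectrum in the Semiclassical Limit

### 3.1 An Enclosure for Arbitrary Potentials

**Theorem 1.** *For every complex-valued $q$ and every $\epsilon>0$, each $\zeta\in\Sigma\setminus i\mathbb R$ satisfies*
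$$|\mathrm{Im}\,\zeta|\,\max\Big\{|\zeta|^2,\ q_-^2+2\,\mathrm{Re}\,\zeta^2,\ \tfrac13q_-^2\Big\}\le\tfrac12\epsilon\|q'\|_\infty.\tag{3.1}$$
*In particular, all spectrum with $|\mathrm{Im}\,\zeta|>(\frac12\epsilon\|q'\|_\infty)^{1/3}$ is purely imaginary, and $d(\epsilon)\le2(\frac12\epsilon\|q'\|_\infty)^{2/3}$.*

The constant $\frac12$ is optimal. For $q=e^{-ikx}$ the spectrum is given by $(\zeta^2-\epsilon k/2)^2+\zeta^2\ge0$. When $\epsilon k>\frac12$ it contains $\zeta=\frac12(\sqrt{2\epsilon k-1}+i)$, where (3.1) is an equality.

### 3.2 Exact Rates

**Theorem 2.** *If $q\in C^4$ is positive and nonconstant, then*
$$d(\epsilon)=C_q\,\epsilon^3+O(\epsilon^4),\qquad C_q=\frac{2\pi^3}{Y^4}\max_{n\ge1}n^3I_n>0,\qquad I_n=\Big|\int e^{2\pi inP(x)/Y}dx\Big|.\tag{3.2}$$

When $q$ touches zero, the rate is set by the model system
$$\partial_\tau y_1=(\tau^2+E)y_2,\qquad \partial_\tau y_2=(\tau^2-E)y_1,\qquad\tau\in\mathbb R.\tag{3.3}$$
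Let $y$ be the solution with $e^{-\tau^3/3}y\to(1,1)$ as $\tau\to-\infty$, and put $\mathcal D(E)=y_1(0)y_2(0)$. We show in section 5.4 that $\mathcal D$ is entire, with only real, simple zeros. Its positive zeros are denoted $E_1<E_2<\cdots$.

**Theorem 3.** *Let $q\in C^2$ be nonnegative with exactly one zero per period, at which $q''=2\gamma>0$. Then*
$$d(\epsilon)=\frac{2C_*\gamma^{1/5}}{Y}\,\epsilon^{7/5}(1+o(1)),\qquad C_*=\max_{t>0}\ t^{3/5}\,\mathrm{arccosh}\frac1{|\mathcal D(te^{5\pi i/6})|},\tag{3.4}$$
*and the universal constant $C_*$ is finite and positive.*

The exponents fitted in [1] were $2.994\pm2.278$ for $e^{-\sin^2x}$, $2.961\pm2.254$ for $\mathrm{dn}$, and $0.872\pm0.664$ for the raised cosine. By Theorems 2 and 3, the true values are $3$, $3$ and $7/5$.

## 4. Spectral Bands and Effective Solitons

We now put $\zeta=i\eta$ with $\eta>0$. A *band* is the closure of a component of $\{\eta:|\Delta(i\eta)|<1\}$. The well action and the barrier action are
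$$\Theta(\eta)=\frac\eta\epsilon\int\sqrt{(\eta^2-|q|^2)_+}\,dx,\qquad A(\eta)=\frac\eta\epsilon\int\sqrt{(|q|^2-\eta^2)_+}\,dx.\tag{4.1}$$
They correspond to $2S_2/\epsilon$ and $S_1/\epsilon$ in [1].

### 4.1 Arbitrary Potentials

**Theorem 4.** *Let $q$ be complex-valued, and fix $0<\eta_a<\eta_b$. The interval $[\eta_a,\eta_b]$ contains*
$$\frac{\Theta(\eta_b)-\Theta(\eta_a)}\pi+o(1/\epsilon)$$
*bands. If $\eta_b<q_+$, each of them has length at most $Ce^{-c/\epsilon}$.*

### 4.2 Single-Lobe Potentials: Number, Location and Widths of the Bands

Let $\eta_1<\dots<\eta_N$ be the zeros of $\Delta(i\eta)$ in $(0,q_+)$, and let $[\eta_n^-,\eta_n^+]$ be the band containing $\eta_n$. The relative band width of [1] is
$$W_n=\frac{(\eta_n^+)^2-(\eta_n^-)^2}{(\eta_n^+)^2-(\eta_{n-1}^+)^2},\qquad 2\le n<N.$$
Using the continuous branch of the argument that vanishes at $a=0$, define
$$\Phi(a)=\arg\Gamma(\tfrac12+ia)-a\ln a+a,\qquad\Omega=\Theta+\Phi(A/\pi),\qquad F_n=\frac{\sqrt{2\pi}}{(n-1)!}\Big(\frac{n-\frac12}{e}\Big)^{n-\frac12}.$$

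**Theorem 5.** *Let $q$ be single-lobe. For small $\epsilon$, the $N$ bands above are distinct and contain all the spectrum with $0<\eta\le\eta_N$. Their number is*
$$N=\big\lfloor\Theta(q_+)/\pi+\tfrac12+o(1)\big\rfloor.\tag{4.2}$$

*(a) If $q_->0$, then as $\epsilon\downarrow0$, uniformly in $n$,*
$$\Omega(\eta_n)=(n-\tfrac12)\pi+o(1),\qquad W_n=\frac2\pi F_n\arctan\big(e^{-A(\eta_n)}\big)\,(1+o(1)).\tag{4.3}$$

*(b) If $q_-=0$, then (4.3) holds whenever $\epsilon\downarrow0$ and $n\to\infty$. For fixed $n$, with $\gamma$ as in Theorem 3,*
$$\eta_n=(\gamma\epsilon^2E_n^3)^{1/5}(1+o(1)),\qquad W_n\asymp e^{-\eta_nY/\epsilon}.\tag{4.4}$$

When $n$ and $A$ are both large, (4.3) reduces to the formula $W_n\approx\frac2\pi\,\mathrm{sech}(A+\ln2)$ of [1]. For fixed $n$ and $q_->0$, that formula misses the factor $F_n$. At the top of the potential it gives $8/(5\pi)$ instead of $\frac12$, and the quantization rule of [1] misses the phase $\Phi$.

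Following [1, 7], a band is an *effective soliton* at threshold $\kappa$ if $W_n<\kappa$.

**Corollary 6.** *For every single-lobe potential and every $\kappa\in(0,\frac12)$,*
$$\#\{n:W_n\ge\kappa\}=\frac{1+o(1)}{\pi^2}\,\ln\Big(\cot\frac{\pi\kappa}2\Big)\ln\frac1\epsilon.\tag{4.5}$$

The proportion of effective solitons thus tends to one, as predicted in [1], but the number of exceptions diverges.

## 5. Details of the Confinement Estimates

We write $\zeta=\alpha+i\beta$. By symmetry we may take $\alpha,\beta>0$ when estimating $d(\epsilon)$.

### 5.1 Proof of Theorem 1

For $\zeta\in\Sigma$, take a Floquet solution with unimodular multiplier and $\int|\phi|^2=1$. Since $\sigma_3$ and $Q$ anticommute, differentiating (1.2) gives
$$\epsilon^2\phi''=(-\zeta^4-\zeta^2|q|^2+\epsilon\zeta Q')\phi.\tag{5.1}$$
Multiply by $\phi^\dagger$ and integrate. The boundary terms cancel, leaving
$$\zeta^4+b_2\zeta^2-ib_1\zeta-b_0=0,\tag{5.2}$$
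where
$$b_0=\epsilon^2\!\int|\phi'|^2,\qquad ib_1=\epsilon\!\int\phi^\dagger Q'\phi,\qquad b_2=\int|q|^2|\phi|^2.$$
Because $Q'$ is anti-Hermitian, $b_1$ is real, and $|b_1|\le\epsilon\int|q'||\phi|^2$.

Suppose $\alpha\ne0$ and put $p=b_0/|\zeta|^2\ge0$. Dividing (5.2) by $\zeta$ and separating real and imaginary parts, we get
$$p=b_2+\alpha^2-3\beta^2,\qquad b_1=\beta(3\alpha^2-\beta^2+b_2+p).$$
Hence
$$b_1=2\beta X,\qquad X:=b_2+2\,\mathrm{Re}\,\zeta^2=p+|\zeta|^2.$$
Thus $X\ge|\zeta|^2$ and $3X\ge X+2|\zeta|^2\ge b_2\ge q_-^2$. This proves (3.1). The remaining claims follow because (3.1) bounds both $|\beta|^3$ and $\alpha^2|\beta|$. ∎

If $q\ge0$ is $C^2$, then $q'^2\le2\|q''\|_\infty q$. Jensen's inequality gives $|b_1|\le C\epsilon b_2^{1/4}\le C\epsilon X^{1/4}$, and so
$$|\beta|\,|\zeta|^{3/2}\le C\epsilon\qquad\text{on }\Sigma\setminus i\mathbb R.\tag{5.3}$$

### 5.2 Dyson Series and Adiabatic Rotations

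**Lemma 7.** *Let $T$ be the transfer matrix of $u'=(ik\sigma_3+B)u$ over an interval on which $\mathrm{Im}\,k\ge0$. Let $\chi$ and $b$ be the integrals of $k$ and $\|B\|$ over that interval. Then*
$$\|T-e^{i\chi\sigma_3}\|\le(e^b-1)e^{\mathrm{Im}\chi}.$$
*If $\frac12\mathrm{tr}\,T\in[-1,1]$, then also $(1-e^{-\mathrm{Im}\chi})^2\le2(e^b-1)$.*

*Proof.* Expand $e^{i\chi}T$ in powers of $B$. The $j$th term of this Dyson series is an ordered integral of $j$ factors $B$, alternating with matrices $\mathrm{diag}(e^{2i\int k},1)$ of norm one. Its norm is at most $b^j/j!$, which gives the first claim. For the second, note that for $t\in[-1,1]$,
$$2\cosh\mathrm{Im}\chi=|\cos\chi-1|+|\cos\chi+1|\le2|\cos\chi-t|+2.\qquad∎$$

The substitution $\psi=e^{-i\theta\sigma_2/2}u$ turns $\psi'=i(k\sigma_3+g\sigma_1)\psi$ into
$$u'=i\big[(k\cos\theta+g\sin\theta)\sigma_3+(g\cos\theta-k\sin\theta)\sigma_1+\tfrac12\theta'\sigma_2\big]u.\tag{5.4}$$
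It preserves $\Delta$ if $\theta$ is periodic. Choose $\tan\theta=g/k$, and turn $\sigma_2$ into $\sigma_1$ by a constant diagonal conjugation. Starting from (2.1), this produces systems of the same form, with
$$k_{j+1}=\sqrt{k_j^2+g_j^2},\qquad g_{j+1}=\tfrac12\big(\arctan(g_j/k_j)\big)'.\tag{5.5}$$

For $|\arg\zeta|\le\pi/4$ the first step is always well defined, and it gives
$$k_1=\frac{\zeta\rho}\epsilon,\qquad g_1=-\frac{\zeta q'}{2\rho^2},\qquad\rho=\sqrt{q^2+\zeta^2},\qquad|\rho|\ge\max(|q|,|\zeta|).$$
For $\beta\ge0$ we have $0\le\arg\rho\le\arg\zeta$, so
$$\mathrm{Im}\,k_1\ge\beta|\rho|/\epsilon.\tag{5.6}$$
Later steps are used only where $g_j/k_j$ is small, with the principal arctangent and with $k_{j+1}/k_j$ near one.

### 5.3 Proof of Theorem 2

Put $z=\zeta/\epsilon$, and let $R$ be large.

**The region $|z|\ge R$.** Let $\omega=|\zeta|(1+|\zeta|)/\epsilon\ge|z|$. On the set $|\arg\zeta|\le\pi/4$, $|z|\ge R/2$, we have $|k_1|\asymp\omega$ and $\|k_1\|_{C^4}\le C\omega$. Induction in (5.5) gives, for $1\le j\le4$,
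$$\|g_j\|_{C^{4-j}}\le C\min(|\zeta|,1)\,\omega^{1-j},\qquad\|k_j-k_1\|_{C^{5-j}}\le C/\omega.$$

Let $\zeta\in\Sigma$ with $\alpha,\beta>0$ and $|z|\ge R$. Theorem 1 gives $\beta\le C\epsilon$, so $\arg\zeta\le\pi/8$. The function $k_4-k_1$ is analytic in $\zeta$ and real for real $\zeta$. Cauchy's estimate along the segment $[\alpha,\zeta]$ therefore yields $|\mathrm{Im}(k_4-k_1)|\le C\beta/(|\zeta|\omega)$. With (5.6), it follows that $\mathrm{Im}\,k_4\ge c\beta\omega/|\zeta|$.

The Floquet solution of the fourth system satisfies
$$(|u_2|^2-|u_1|^2)'\ge2(\mathrm{Im}\,k_4-|g_4|)\,|u|^2.$$
The left side has mean zero, so $\mathrm{Im}\,k_4\le|g_4|$ somewhere. Thus $\beta\le C|\zeta|^2\omega^{-4}$, and
$$2\alpha\beta\le C|\zeta|^3\omega^{-4}\le C\epsilon^3/R,\tag{5.7}$$
with $C$ independent of $R$.

**The region $|z|\le R$.** Now $k_0=zq$ and $g_0=\epsilon z^2$. Only even powers of $g_0$ contribute to the trace, so
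$$\Delta=\cos zY-\epsilon^2z^4\iint_{x_1<x_2}\cos\big(z[Y-2P(x_2)+2P(x_1)]\big)\,dx_1dx_2+O(\epsilon^4z^8).\tag{5.8}$$
Hence the spectrum lies within $o(1)$ of the real $z$-axis. Away from the points $z_n=n\pi/Y$, the function $\Delta$ is locally injective and real on that axis, so the spectrum there is real.

Near $z_n$ there is one critical point $z_n+O(\epsilon^2)$, and it is real. The double integral in (5.8) equals $\frac12(-1)^nI_n^2$ at $z_n$. Since $|\Delta|\le1$ on the real axis, the critical value of $(-1)^n\Delta$ can be written as $1-\frac12Y^2s_n^2$, with
$$0\le s_n=\epsilon z_n^2I_n/Y+O(\epsilon^2).$$
On a fixed small disc about $z_n$ we therefore have
$$(-1)^n\Delta=1-\tfrac12Y^2(s_n^2+t^2).$$
Here $t$ is a conformal coordinate, real on the real axis, with $z=z_n+t+O(\epsilon^2+|t|^2)$. The nonreal spectrum in the disc is exactly the set of nonzero $t\in i[-s_n,s_n]$. On it, the supremum of $|\mathrm{Im}\,\zeta^2|$ is $2\epsilon^3|z_n|^3I_n/Y+O(\epsilon^4)$.

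The numbers $I_n/Y$ are the moduli of the Fourier coefficients of $1/q$, regarded as a function of $P$. They are $O(n^{-4})$, and they do not all vanish for $n\ge1$. Hence $C_q$ is positive and the maximum is attained. Fixing $R$ so large that $C/R<C_q$ in (5.7), and that a maximizing $z_n$ lies in $|z|<R$, proves (3.2). ∎

### 5.4 The Model Problem

System (3.3) has the form (2.1) with $k_0=i\tau^2$ and $g_0=-E$. After the rotation (5.4) with $\theta=iE/(1+\tau^2)$, the remainder $B$ is $O((1+\tau^2)^{-1})$. The Dyson series started at $-\infty$ then defines $y$. It shows that $y$ is entire in $E$ and that $e^{-\tau^3/3}y$ is bounded.

The reflection $\tilde y(\tau)=(y_1(-\tau),-y_2(-\tau))$ is a solution decaying at $+\infty$. Evaluating its Wronskian with $y$ at $0$ and at $+\infty$ gives
$$2\mathcal D(E)=\tilde y_1y_2-\tilde y_2y_1=\lim_{\tau\to+\infty}e^{-\tau^3/3}(y_1+y_2).\tag{5.9}$$
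If $\mathcal D(E)=0$, then $y$ decays at both ends. It is then an eigenfunction, with eigenvalue $E$, of the symmetric operator $y\mapsto(\tau^2y_1-\partial_\tau y_2,\ \partial_\tau y_1-\tau^2y_2)$. Hence $E$ is real.

For real $E$, write $y=r(\sin\vartheta,\cos\vartheta)$ with $\vartheta(-\infty)=\pi/4$. Then
$$\partial_\tau\vartheta=E+\tau^2\cos2\vartheta,\qquad\partial_E\vartheta=r^{-2}\!\int_{-\infty}^\tau r^2>0,\qquad\mathcal D=\tfrac12r(0)^2\sin2\vartheta(0,E).$$
So the zeros of $\mathcal D$ are simple. For $E=0$ we have $\vartheta\equiv\pi/4$. Since $\partial_\tau\vartheta\ge E-1$ on $[-1,0]$, we also have $\vartheta(0,E)\to\infty$ as $E\to\infty$. There are thus infinitely many positive zeros, and
$$\vartheta(0,E_n)=n\pi/2.\tag{5.10}$$

Now let $q$ be as in Theorem 3, with its zero at $x=0$. Put
$$h=(\gamma\epsilon^2)^{1/5},\qquad w=\zeta/h,\qquad\chi=\zeta Y/\epsilon,\qquad a(w)=\mathcal D\big((-iw)^{5/3}\big).$$
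For $\mathrm{Im}\,w\ge0$ we have $|\arg(-iw)^{5/3}|\le5\pi/6$. The only zeros of $a$ in the closed upper half-plane are therefore the simple zeros $iE_n^{3/5}$.

**Lemma 8.** *Let $\epsilon\downarrow0$ and $w\to w_0$, with $\mathrm{Im}\,w\ge0$.*

*(i) If $\beta/\epsilon\to\infty$, then $2e^{i\chi}\Delta\to a(w_0)$.*

*(ii) If $\beta/\epsilon$ is bounded, then $w_0$ is real, $0<|a(w_0)|\le1$, and $\Delta=|a(w_0)|\cos(\chi-\arg a(w_0))+o(1)$.*

*Proof.* With $x=(h/\gamma)^{1/2}s$ and $p(s)=q(x)/h$, system (2.1) becomes $\psi_s=i(wp\sigma_3+w^2\sigma_1)\psi$. On the rescaled period, $p\asymp s^2$ and $|p_s|\le C|s|$. Moreover $p\to s^2$ locally in $C^1$.

Apply (5.4) with $\theta=w/(1+p)$. This gives $u_s=(iwp\sigma_3+B)u$, where $B$ converges pointwise and $\|B\|\le C/(1+s^2)$.

In the Dyson series for $e^{i\chi}M_{22}$, the first and last diagonal factors equal one. By dominated convergence, $e^{i\chi}M_{22}$ tends to the corresponding series for $p=s^2$ on the whole line. That series is continuous for $\mathrm{Im}\,w_0\ge0$ and analytic inside. For $w_0=i\nu$ with $\nu>0$, the substitution $\tau=\nu^{1/3}s$ gives (3.3) with $E=\nu^{5/3}$, so the series equals $\mathcal D(\nu^{5/3})$ by (5.9). By analytic continuation it equals $a(w_0)$ everywhere.

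In case (i), the first and last factors in the series for $e^{i\chi}M_{11}$ tend to zero, and so does the series. In case (ii), the factors $e^{-2iw\int p}$ are bounded, so the preceding argument also applies to $e^{-i\chi}M_{11}$. For real $w_0$ the transfer matrices of the limiting system lie in $SU(2)$. The limit is therefore $\overline{a(w_0)}$, and $|a(w_0)|\le1$. ∎

### 5.5 Proof of Theorem 3

Let $\zeta\in\Sigma$ with $\alpha,\beta>0$.

**Large $w$.** By (5.3), $\beta/|\zeta|\le C|w|^{-5/2}$, so $\arg\zeta\le\pi/4$. Since $q'^2\le C|\rho|$, we have $|g_1/k_1|\le C|w|^{-5/2}$, and a second step of (5.5) is allowed. It gives
$$|k_2-k_1|+|g_2|\le C\epsilon|\rho|^{-3}\le C\epsilon(x^2+|\zeta|)^{-3}.$$
The integral of the right side is $O(|w|^{-5/2})$. Lemma 7 with $k=k_1$, together with (5.6), yields $\beta Y/\epsilon\le C|w|^{-5/4}$. Hence
$$\alpha\beta\le C\epsilon h\,|w|^{-1/4}.\tag{5.11}$$

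**Bounded $w$.** Take a sequence of such points with $\epsilon\downarrow0$ and $w\to w_0$.

Suppose that $\beta/\epsilon\to\infty$ along a subsequence. By Lemma 8(i), $w_0$ is one of the simple imaginary zeros of $a$. For $t\in[-1,1]$, the function $2e^{i\chi}(\Delta-t)$ converges to $a$ near $w_0$, uniformly in $w$ and $t$. By Rouché's theorem, the equation $\Delta=t$ has exactly one root there. The symmetry $\zeta\mapsto-\bar\zeta$ makes that root imaginary, contradicting $\alpha>0$.

So Lemma 8(ii) applies. If $|a|\cos z\in[-1,1]$ and $0<|a|\le1$, then $\cosh\mathrm{Im}\,z\le1/|a|$. Therefore
$$\limsup\beta Y/\epsilon\le\mathrm{arccosh}(1/|a(w_0)|).$$

**Attainment.** Fix $w_0>0$ with $|a(w_0)|<1$. Choose a real $\zeta_\epsilon=hw_0+O(\epsilon)$ with $\zeta_\epsilon Y/\epsilon-\arg a(w_0)\in2\pi\mathbb Z$. By Lemma 8(ii),
$$\Delta(\zeta_\epsilon+\epsilon z/Y)\to|a(w_0)|\cos z$$
locally uniformly for $\mathrm{Im}\,z>0$. Hurwitz's theorem gives a root of $\Delta=1$ with $z\to i\,\mathrm{arccosh}(1/|a(w_0)|)$.

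Applying (5.11) to these roots shows that $w\,\mathrm{arccosh}(1/|a(w)|)\to0$ as $w\to+\infty$. This continuous function therefore has a finite maximum, which is $C_*$. The three steps together give $d(\epsilon)/(\epsilon h)\to2C_*/Y$.

If $C_*$ were zero, the entire function $\mathcal D(te^{5\pi i/6})\mathcal D(te^{-5\pi i/6})$ would be identically one. That is impossible, since $\mathcal D$ has zeros. ∎

## 6. Details of the Band Asymptotics

In this section $\Delta$ stands for $\Delta(i\eta)$, and dots denote $\eta$-derivatives.

### 6.1 Proof of Theorem 4

Let $H=\sigma_3Q$, which is Hermitian with $H^2=|q|^2$. Equation (1.2) reads
$$-i\epsilon\sigma_3\phi'=\eta(\eta+H)\phi.\tag{6.1}$$
It conserves $J=\phi^\dagger\sigma_3\phi$. It has solutions of the form $(re^{i\vartheta},re^{-i\vartheta})$, for which
$$\epsilon\vartheta'=\eta^2+\eta\,\mathrm{Re}(qe^{-2i\vartheta}).\tag{6.2}$$

The rotation number $\theta(\eta)=\lim_{j\to\infty}\vartheta(2Lj)/j$ is continuous, and it lies in $\pi\mathbb Z$ when $|\Delta|\ge1$. When $|\Delta|<1$, the matrix $M$ is conjugate in $SU(1,1)$ to $e^{i\theta\sigma_3}$. So $e^{i\theta}$ is the multiplier of the Floquet solution with $J>0$, which we normalize by $\int|\phi|^2=1$.

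Differentiating (6.1) gives $(-i\epsilon\phi^\dagger\sigma_3\dot\phi)'=\phi^\dagger(2\eta+H)\phi$. After integration,
$$\epsilon J\dot\theta=2\eta+\langle H\rangle,\qquad\langle H\rangle=\int\phi^\dagger H\phi.$$
By (6.1), $b_0=\eta^4+2\eta^3\langle H\rangle+b_2\eta^2$. By (5.2), $b_0=\eta^4-b_2\eta^2+b_1\eta$. Adding these, we obtain
$$\epsilon J\dot\theta=\eta+\frac{b_0}{\eta^3}-\frac{b_1}{2\eta^2}\ge\frac\eta2\qquad\text{if }\eta^3\ge\epsilon\|q'\|_\infty.\tag{6.3}$$
Hence $\theta$ increases by exactly $\pi$ across each band in this range.

To compute $\theta$, split the period into short intervals of length $l$. On each one, the right side of (6.2) lies between the two functions $\eta^2\pm Cl+\eta\,\mathrm{Re}(q(x_j)e^{-2i\vartheta})$. Solutions of these autonomous equations advance over the interval by
$$\epsilon^{-1}l\sqrt{\big((\eta^2\pm Cl)^2-\eta^2|q(x_j)|^2\big)_+},$$
up to an error of at most $\pi$. By comparison, letting $\epsilon\downarrow0$ and then $l\downarrow0$, we get $\theta=\Theta+o(1/\epsilon)$. This proves the count.

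Now let $\eta_b<q_+=|q(x_0)|$. By (5.1), $f=|\phi|^2$ satisfies $\epsilon^2f''\ge c^2f$ on a fixed neighborhood of $x_0$. So $f(x_0+t)+f(x_0-t)\ge2f(x_0)\cosh(ct/\epsilon)$ there. Since $\int f=1$, the quantity $J\le f(x_0)$ is exponentially small. By (6.3), each band has length at most $2\pi\epsilon\sup J/\eta_a$. ∎

### 6.2 A Uniform Liouville–Green Estimate

From now on $q$ is single-lobe. For $0<\eta\le q_-$, both coefficients in (2.2) are positive almost everywhere, so the Picard series gives $\Delta>1$. We therefore take $q_-<\eta\le q_+$.

The function $v=(q+\eta)^{-1/2}y_1$ solves a Hill equation with discriminant $\Delta$:
$$v''+Vv=0,\qquad V=k^2+G,\qquad k^2=\frac{\eta^2(\eta^2-q^2)}{\epsilon^2},\qquad G=\frac{q''}{2(q+\eta)}-\frac{3q'^2}{4(q+\eta)^2}.\tag{6.4}$$
Nondegeneracy of the extrema gives
$$q'^2\asymp(q-q_-)(q_+-q),\qquad\Theta\asymp\eta^{3/2}(\eta-q_-)/\epsilon,\qquad A\asymp\eta(q_+-\eta)/\epsilon.\tag{6.5}$$
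In particular, $|G|\le C/\eta$ and $|\dot G|\le C/\eta^2$.

A period consists of four pieces, each running from a turning point $x_t$, where $q=\eta$, to an extremum of $q$. Two pieces form the well $q<\eta$, and two form the barrier $q>\eta$. On each piece let $r=|x-x_t|$ and $\xi=\big|\int_{x_t}^x|k|\big|$.

Since $|q'|$ is comparable to the distance from the nearest extremum,
$$q+\eta\ge|q-\eta|\ge c\,r\,(r+|q'|).$$
It follows that $|k'/k|^2+|k''/k|+|G|\le C/r^2$. Also $|k|$ increases with $r$, so $\xi\le r|k|$. The Liouville transformation $u=|k|^{1/2}v$ therefore gives
$$u_{\xi\xi}\pm u=-|k|^{-2}\big[G+|k|^{1/2}(|k|^{-1/2})''\big]u=O(\xi^{-2})\,u,\tag{6.6}$$
with the upper sign in the well. The constant is uniform in $\epsilon$ and $\eta$.

Put $\mathbf u=(u,|k|^{-1}u')$. By Lemma 7, on $\xi\ge R$ this vector is propagated by the free equation $u_{\xi\xi}\pm u=0$, with an error $O(1/R)$ relative to the norm of the free propagator.

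To prove uniform statements, it suffices to consider sequences $(\epsilon,\eta)$ with $\epsilon\downarrow0$ along which $\eta$, $\Theta$ and $A$ have limits, possibly infinite. We always let $\epsilon\downarrow0$ first and $R\to\infty$ afterwards. In sections 6.3–6.5 we assume $\Theta\to\infty$. By (6.5), this implies $\eta^5/\epsilon^2\to\infty$.

### 6.3 Connection Matrices and the Floquet Discriminant

Let $K=\sqrt{1+e^{2A}}-e^A$. Let $\omega_L$ and $\omega_R$ denote the phase $\xi+\frac\pi4+\frac12\Phi(A/\pi)$ in the wells to the left and right of a barrier. We claim that crossing the barrier maps
$$\sin\omega_L\mapsto K\cos\omega_R,\qquad\cos\omega_L\mapsto K^{-1}\sin\omega_R,\tag{6.7}$$
up to an error $o(K^{-1})$ in the connection matrix.

**The case $A\to\pi a<\infty$.** Here $q_+-\eta=O(\epsilon)$. Rescaling $x$ about the maximum by a suitable $\ell\asymp\sqrt\epsilon$, we have $\ell^2V\to s^2/4-a$ locally uniformly. The transfer matrix between the two points $\xi=R$ thus converges to that of Weber's equation.

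By [16, §12.14], that equation has a solution with the differentiable asymptotics
$$\sqrt{2K/s}\,\cos\omega\quad(s\to+\infty),\qquad\sqrt{2/(K|s|)}\,\sin\omega\quad(s\to-\infty).$$
Here $K$ is evaluated at $A=\pi a$, and $\omega=\frac14s^2-a\ln|s|+\frac\pi4+\frac12\arg\Gamma(\frac12+ia)$. Moreover,
$$\int_{2\sqrt a}^{s}\sqrt{t^2/4-a}\,dt=\tfrac14s^2-a\ln s+\tfrac12(a\ln a-a)+o(1),\qquad s\to\infty.\tag{6.8}$$
This solution and its mirror image therefore give (6.7).

**The case $A\to\infty$.** At each turning point put $\ell=|(k^2)'(x_t)|^{-1/3}$. By (6.5),
$$(|q'(x_t)|/\ell)^{3/2}\ge c\min(\Theta,A)\to\infty,\qquad q'(x_t)^2\le C\eta.$$
Hence $\ell^2V(x_t+\ell s)\to\mp s$ locally uniformly. The transfer matrix across the zone $\xi\le R$ converges to that of Airy's equation.

The functions Ai and Bi connect $2\sin(\xi+\frac\pi4)$ with $e^{-\xi}$, and $\cos(\xi+\frac\pi4)$ with $e^{\xi}$ [16, §9.7]. Use this at both turning points, and (6.6) in between. Up to an error $o(e^A)$, the barrier maps $\cos(\xi+\frac\pi4)$ to $2e^A\sin(\xi+\frac\pi4)$, and $\sin(\xi+\frac\pi4)$ to zero. This is (6.7), because $K^{-1}\sim2e^A$ and $\Phi(A/\pi)\to0$.

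Within one well, the phases measured from its two ends add up to $\Omega+\pi/2$. Let $\mathcal R(t)=\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix}$. The monodromy matrix for $\mathbf u$, based at the minimum of $q$, is then
$$M=\mathcal R(t)\,\mathrm{diag}(K,K^{-1})\,\mathcal R(\Omega-t)+o(K^{-1})$$
for some real $t$. Consequently
$$\Delta=\sqrt{1+e^{2A}}\,(\cos\Omega+o(1)),\qquad\tfrac12(M_{12}-M_{21})=\sqrt{1+e^{2A}}\,(\sin\Omega+o(1)).\tag{6.9}$$

### 6.4 The Slope of the Discriminant

The error in (6.9) is too large to resolve exponentially thin bands, so we estimate $\dot\Delta$ directly.

Let $|\Delta|<1$. Let $v$ be a Floquet solution with multiplier $e^{i\theta}$, normalized so that $|\mathbf u|=1$ at the minimum of $q$. Integrating $(\dot v\bar v'-\dot v'\bar v)'=\dot V|v|^2$ gives
$$2\dot\theta\,\mathrm{Im}(\bar vv')=I:=\int\dot V|v|^2.$$
The equation $M\mathbf u=e^{i\theta}\mathbf u$ gives $(M_{12}-M_{21})\,\mathrm{Im}(\bar vv')=\sin\theta$. Since $\Delta=\cos\theta$,
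$$\dot\Delta=-\sqrt{1+e^{2A}}\,(\sin\Omega+o(1))\,I.\tag{6.10}$$

**Lemma 9.** *We have $I>0$. If $A\to\infty$, then $I=\dot\Theta\,(1+o(1))$.*

*Proof.* We have $\dot V=2\eta^3/\epsilon^2+2k^2/\eta+\dot G$ and $\int V|v|^2=\int|v'|^2$. Hence
$$I=\int\Big[\frac2\eta|v'|^2+\Big(\frac{2\eta^3}{\epsilon^2}+\dot G-\frac{2G}\eta\Big)|v|^2\Big].$$
This is positive, because $\dot G$ and $G/\eta$ are $O(\eta^{-2})=o(\eta^3/\epsilon^2)$.

Now let $A\to\infty$, and put $T=\int_{\rm well}dx/k$, so that $\dot\Theta=\eta^3T/\epsilon^2+\Theta/\eta$. It suffices to show that
$$\int|v|^2dx\sim T/2,\qquad\int k^2|v|^2dx\sim\Theta/2.$$
Note that $|v|^2dx=|u|^2|k|^{-2}d\xi$. The Airy lengths $\ell$ of the two turning points are comparable, and $T/\ell^2\to\infty$ by Fatou's lemma. On $\xi\ge R$ we have $|k|^{-2}\le C\ell^2$. We treat three regions, writing $O_R$ for bounds that depend on $R$.

- *The well, $\xi\ge R$.* By (6.6), on each piece $|u|^2=\frac12+\mathrm{Re}(c_1e^{2i\xi})+O(1/R)$ with $|c_1|\le\frac12$. As $k^{-2}$ is monotone, the oscillating term contributes $O(\ell^2)$ to the first integral and $O(1)$ to the second.
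- *The zones $\xi\le R$.* By the Airy limit, these contribute $O_R(\ell^2)$ to the first integral and to $T$. They contribute $O_R(1)$ to the second integral and to $\Theta$.
- *The barrier, $\xi\ge R$.* Here $(|u|^2)_{\xi\xi}\ge|u|^2$. Since $|\mathbf u|=1$ at both adjacent minima, $\mathbf u=O_R(1)$ at both ends of this region. Integration gives $\int|u|^2d\xi=O_R(1)$, so the contributions are again $O_R(\ell^2)$ and $O_R(1)$.

Summing, and letting $R\to\infty$ after $\epsilon\downarrow0$, proves both limits. ∎

### 6.5 Bands of Large Index

**Lemma 10.** *We have $\dot\Omega>0$, and $\dot\Omega$ and $\eta$ vary by factors $1+o(1)$ on any interval where $\Omega$ changes by a bounded amount. Moreover, $e^{-A}\dot A/\dot\Omega\to0$. If $A\to\infty$, then $\dot\Omega\sim\dot\Theta$.*

*Proof.* The derivative $\Phi'(a)=\mathrm{Re}(\Gamma'/\Gamma)(\frac12+ia)-\ln a$ is $-\ln a+O(1)$ for $a\le1$ and $O(a^{-2})$ for $a\ge1$. Put $\delta=q_+-\eta$.

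Suppose first that $\delta\to0$. Differentiate (4.1) and use the coordinate $t$ defined by $q_+-q=t^2$. The singular parts of $-\epsilon\dot A$ and $\epsilon\dot\Theta$ are the integrals of $f\,|t^2-\delta|^{-1/2}$ over $|t|<\sqrt\delta$ and $|t|>\sqrt\delta$ respectively. Here $f=\eta^2(q+\eta)^{-1/2}dx/dt$ is Lipschitz, with value $f_0>0$ at $t=\delta=0$. Thus
$$\epsilon\dot A=-\pi f_0+O(\sqrt\delta),\qquad\epsilon\dot\Theta=f_0\ln\frac1\delta+O(1),\qquad\epsilon\dot\Omega=f_0\ln\frac1{\max(\delta,\epsilon)}+O(1).\tag{6.11}$$
The last formula uses $A\asymp\delta/\epsilon$. A bounded change of $\Omega$ changes $\delta$ by $o(\epsilon)$, and all the claims follow.

Suppose next that $\delta\ge c$. The function $\epsilon\eta^{-3/2}\dot\Theta$ is independent of $\epsilon$. The coordinate $q-q_-=t^2$ shows that it extends to a positive continuous function on $[q_-,q_+)$. Further, $|\dot A|\le C\epsilon^{-1}\ln(1/\epsilon)$ and $A\ge c\eta/\epsilon\ge c\epsilon^{-3/5}$. Hence
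$$\frac{|\dot\Omega-\dot\Theta|}{\dot\Theta}\le C\epsilon^2\eta^{-7/2}\ln\frac1\epsilon\to0.$$
A bounded change of $\Omega$ changes $\ln\eta$ by $O(\epsilon\eta^{-5/2})=o(1)$, and the claims follow again. ∎

Consider the interval $(n-1)\pi\le\Omega\le n\pi$ with $n$ large. By (6.9), $|\Delta|>1$ at its two ends, with opposite signs. Wherever $|\Delta|<1$, we have $|\cos\Omega|\le2^{-1/2}+o(1)$. So $\dot\Delta$ has a fixed sign there, by (6.10) and Lemma 9.

The interval therefore contains exactly one band and one zero of $\Delta$, and at that zero $\Omega=(n-\frac12)\pi+o(1)$. The last interval is cut off at $\Omega(q_+)=\Theta(q_+)$. It contains at most one zero, and (6.9) decides whether it does, up to an $o(1)$ error in $\Theta(q_+)$.

We next compute the length of the band in the variable $\Omega$.

- If $A$ is bounded, it varies by $o(1)$ on the interval. By (6.9) the length is $2\arcsin\big((1+e^{2A})^{-1/2}\big)+o(1)=2\arctan e^{-A}+o(1)$.
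- If $A\to\infty$, then (6.10) and Lemmas 9 and 10 give $|d\Delta/d\Omega|=e^A(1+o(1))$ on the band. By Lemma 10, $dA/d\Delta=o(1)$ there. The length is thus $2e^{-A}(1+o(1))$.

In both cases, the upper edges of consecutive bands are $\pi+o(1)$ apart in $\Omega$. By Lemma 10, ratios of lengths in $\Omega$ and in $\eta^2$ agree to leading order. Also $F_n\to1$ by Stirling's formula.

This proves (4.2), and (4.3) for $n\to\infty$, provided that the band in the $n$th interval is the $n$th band. It remains to show that, for large fixed $n_0$ and small $\epsilon$, exactly $n_0$ bands have $\Theta<n_0\pi$. We do so next.

### 6.6 Bands of Bounded Index

**The case $q_->0$.** Place the minimum at $x=0$, and put
$$x=\ell s,\qquad\ell^4=\frac{\epsilon^2}{4q_-^3q''(0)},\qquad\mu=\frac{2q_-^3\ell^2}{\epsilon^2}(\eta-q_-).$$
Let $\mu$ range over a bounded subset of $\mathbb C$. Then $\ell^2V\to\mu-s^2/4$ locally uniformly.

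The limit equation has the solution $U(-\mu,-s)$ [16, §12.9]. It is asymptotic to $e^{-s^2/4}|s|^{\mu-1/2}$ as $s\to-\infty$, and it equals
$$e^{s^2/4}s^{-\mu-1/2}\Big(\frac{\sqrt{2\pi}}{\Gamma(\frac12-\mu)}+o(1)\Big)\qquad\text{as }s\to+\infty.$$

On $|s|\ge R$, the function $\varkappa=\sqrt{-k^2}$ has positive real part, and $|\varkappa|\asymp|x|/\epsilon$. Use $\varkappa$ in place of $|k|$ in the Liouville transformation. The remainder in Lemma 7 is then $O(\epsilon|x|^{-3})$, with integral $O(R^{-2})$. Expanding $\varkappa$ to first order in $\eta-q_-$ leaves a remainder of the same size, and gives
$$\int_{|s|\ge R}\varkappa\,dx=\mathcal A-\tfrac12R^2+2\mu\ln R+O(R^{-2})+o(1),\qquad\mathcal A:=A(q_-)-\mu\Big(\ln\frac1\epsilon+c_0\Big),$$
where $c_0$ depends only on $q$.

The outer transfer matrix is $\exp\int\varkappa$ times the projection on the growing mode, with relative error $O(R^{-2})+o(1)$. Multiplying by the inner transfer matrix and taking the trace, we find
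$$e^{-\mathcal A}\Delta\to\frac{\sqrt{\pi/2}}{\Gamma(\frac12-\mu)}\tag{6.12}$$
locally uniformly in $\mu\in\mathbb C$. Both sides are analytic, so their derivatives converge too.

The limit has simple zeros at $\mu=n-\frac12$, where its slope has modulus $\sqrt{\pi/2}\,(n-1)!$. Hence there is exactly one band near each of these points, and there are no others in bounded ranges of $\mu$. The length of the $n$th band in $\mu$ is
$$\frac{2\sqrt{2\pi}}{\pi\,(n-1)!}\,e^{-\mathcal A}(1+o(1)).$$
For real $\mu>0$, we have $\Omega=\Theta+o(1)=\pi\mu+o(1)$. By (6.8), $A=\mathcal A+\mu\ln\mu-\mu+o(1)$. This gives (4.3) for each fixed $n$, and it confirms the labeling.

**The case $q_-=0$.** Bounded $\Theta$ now means bounded $\eta/h$.

There is no spectrum with $0<\eta/h\to0$. Indeed, since $a(0)=1$, Lemma 8 gives $\Delta\sim\cosh(\eta Y/\epsilon)$. This exceeds one unless $\eta/\epsilon\to0$. In that remaining case, (5.8) gives $\Delta=\cosh(\eta Y/\epsilon)+O(\eta^4/\epsilon^2)>1$.

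On compact subsets of $\eta/h>0$, Lemma 8(i) gives
$$2e^{-\eta Y/\epsilon}\Delta\to\mathcal D\big((\eta/h)^{5/3}\big),$$
and derivatives in $\eta/h$ converge by analyticity. Since the zeros of $\mathcal D$ are simple, each gives one band, and (4.4) follows.

For the labeling, note that $\Theta(\eta_n)\to\Theta_0(E_n)$, where $\Theta_0(E)=\int_{\mathbb R}\sqrt{(E^2-\tau^4)_+}\,d\tau$. System (3.3) is (2.2) with $q=\tau^2$ and $\eta=\epsilon=E$. The estimate (6.6) and the Airy limit apply to it as $E\to\infty$.

The component $y_1$ decays at $-\infty$ and has no zeros for $\tau<-\sqrt E$. It thus matches Ai at the turning point, and in the well $u$ is proportional to $\sin(\xi+\frac\pi4)+o(1)$. At $\tau=0$ the vectors $\mathbf u$ and $y$ are parallel. Their angles cross multiples of $\pi$ upward at the same points, namely the zeros of $y_1$. Therefore
$$\vartheta(0,E)=\tfrac12\Theta_0(E)+\tfrac\pi4+o(1).$$
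By (5.10), $\Theta_0(E_n)=(n-\frac12)\pi+o(1)$ as $n\to\infty$. This confirms the labeling and completes the proof of Theorem 5. ∎

### 6.7 Proof of Corollary 6

Bands of bounded index have $W_n\to0$. For the others, (4.3) shows that $W_n\ge\kappa$ amounts to
$$A(\eta_n)\le\ln\cot(\pi\kappa/2)+o(1).$$
By (6.5), this forces $q_+-\eta_n=O(\epsilon)$. In that range, (6.11) gives $d\Omega/dA=-\pi^{-1}\ln(1/\epsilon)(1+o(1))$. There is one band for each increment $\pi$ of $\Omega$, and (4.5) follows. ∎

## 7. Concluding Remarks

We have shown that the periodic Kaup–Newell spectrum leaves the axes only near the real axis. For positive potentials, the deviation $d(\epsilon)$ is set by short spines at distance $O(\epsilon)$ from the origin. A quadratic zero of the potential moves the dominant spines to distance $O(\epsilon^{2/5})$ and lowers the exponent from $3$ to $7/5$. On the imaginary axis, exponentially thin bands require neither reality nor a single lobe. For single-lobe data, the bands that are not effective solitons lie within $O(\epsilon)$ of $\zeta=\pm iq_+$, and they are counted by (4.5).

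Several questions remain open. We have no closed form for $C_*$, and no rates for the $o(1)$ errors. Degenerate extrema and multi-lobe potentials are covered by Theorem 4, but not by the finer Theorem 5. Finally, all our results concern the direct spectral problem. They hold along the whole flow of (1.1), because $\Sigma$ is conserved, but describing the solution itself will require a semiclassical analysis of the inverse problem.
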